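\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\DeclareMathOperator\id{id}
\DeclareMathOperator\Ho{H}
\DeclareMathOperator\PSp{PSp}
\DeclareMathOperator\MCG{MCG}
\DeclareMathOperator\prob{prob}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lubotzky--Meiri and
Malestein--Souto that a random walk on the Torelli group is
pseudo-Anosov outside an event of exponentially small probability.
Apart from the Nielsen--Thurston classification, the proof uses only
elementary facts about intersection numbers of curves.
\end{abstract}

\title{Dehn twists and random walks: \\ The Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $S$ is a closed connected oriented surface of genus
$g\ge 2$ and $\MCG(S)$ is its mapping class group. A mapping class
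which is neither periodic nor reducible is pseudo-Anosov (PA), and
this is the typical case. Maher \cite{Ma1} showed that a random walk
is PA with probability tending to one, while Rivin \cite{Ri} and
Kowalski \cite{Ko} obtained an exponential rate for walks on the whole
of $\MCG(S)$. The rate is expressed in the following terms.

A finite generating set $\Sigma=\Sigma^{-1}$ of a group $\Gamma$ is
\emph{admissible} if some word of odd length in $\Sigma$ represents
the identity. Write $w_n$ for a product of $n$ independent uniformly
chosen elements of $\Sigma$. A subset $Z\subseteq\Gamma$ is
\emph{exponentially small} if for each admissible $\Sigma$ there are
$C,\alpha>0$ with $\prob(w_n\in Z)\le Ce^{-\alpha n}$ for all $n$.

Rivin and Kowalski detect PA elements by their action on
$\Ho_1(S,\mathbb{Z})$. The kernel of this action is the Torelli group
$\mathcal{T}(S)$, which is finitely generated for $g\ge3$ \cite{Jo}.
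Kowalski asked whether the exponential rate holds there too. The
answer was found by Lubotzky and Meiri and, independently, by
Malestein and Souto:

\begin{thm}[\cite{LM}, \cite{MS}]\label{intro}
For $g\ge3$, the elements of $\mathcal{T}(S)$ which are not PA form an
exponentially small set.
\end{thm}

Two kinds of proof are known. The arithmetic proofs of \cite{LM} and
\cite{MS} map $\mathcal{T}(S)$ to $\PSp(2g-2,\mathbb{Z})$ using the
double covers of $S$. They show that the images have finite index, by
a theorem of Tits or of Margulis, and then use expansion and counting
in the congruence quotients. The last step can now be replaced by the
anti-concentration theorem of Becker and Breuillard \cite{BB}, which
rests on a uniform spectral gap.

The geometric proofs begin with Maher \cite{Ma2} and apply to all
non-elementary subgroups; see also \cite{MT} and \cite{Si}. Maher uses
the hyperbolicity of the curve complex \cite{MM}, proves that the walk
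makes linear progress there, and then compares the directions of $w_n$
and $w_n^{-1}$. The probabilistic part was later made more elementary
by the method of pivotal times; see Gou\"ezel \cite{Go},
Baik--Choi--Kim \cite{BCK} and Choi \cite{Ch}. For the different
problem of counting in balls of the Cayley graph, see \cite{Ch} and
\cite{DY}.

The purpose of this note is to prove Theorem \ref{intro} without
linear representations, spectral gaps, hyperbolic spaces or pivotal
times. We fix $64$ separating curves, any two of which fill $S$, and
let $t_1,\ldots,t_k$ be independent random elements of the form
$T_a^NT_b^N$, where $a\ne b$ are among these curves and $N$ is large.
We show that for \emph{arbitrary} mapping classes $f_0,\ldots,f_k$,
\begin{equation}\label{key}
\prob(f_0t_1f_1\cdots t_kf_k\text{ is not PA})\le 16\cdot 2^{-k}.
\end{equation}
Read the product cyclically. A ping-pong argument with intersection
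numbers shows that it is PA unless a `cancellation' occurs between
some $t_j$ and $t_{j+1}$. At a given place this has probability at
most $1/32$, whatever $f_j$ is. When it does occur, we absorb $t_j$ and
$t_{j+1}$ into the neighbouring constants and use induction. The
theorem follows because a walk of length $n$ contains linearly many
factors $t_j$.

Several ingredients come from earlier work. Twists along filling
curves were used by Thurston \cite{Th} to construct PA elements,
including elements of $\mathcal{T}(S)$. Arguments based on the
inequality \eqref{twist} below appear in Fathi \cite{Fa}, Ivanov
\cite{Iv} and Hamidi-Tehrani \cite{HT}. A finite set, most of whose
members are in general position with respect to any given element, is
the idea behind \cite{AMS} and the Schottky sets of \cite{BMSS}. The
reduction of a random walk to a product with such factors in prescribed
places is taken from \cite{Go} and \cite{Ch}. These two papers are the
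closest to ours, and they study such products by pivoting. Our
induction imitates instead the classical count of words which cancel in
a free group (compare \cite{Ke}). We have not found this induction, or
the criterion of Proposition \ref{criterion} on which it rests, in the
literature.

\section{The Torelli group}

\subsection{Curves, Dehn twists and pseudo-Anosov elements}

By a \emph{curve} we mean an isotopy class of unoriented
non-contractible simple closed curves in $S$. We write $i(x,y)$ for the
geometric intersection number, which is symmetric and
$\MCG(S)$-invariant, and $T_a$ for the Dehn twist along $a$. A
separating curve $a$ is null-homologous, so for such a curve
$T_a\in\mathcal{T}(S)$. Two curves $a,b$ \emph{fill} if
$i(a,x)+i(b,x)>0$ for every curve $x$. Equivalently, representatives
of $a$ and $b$ in minimal position cut $S$ into discs.

We use the following textbook facts.
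\begin{itemize}
\item[a.] A mapping class which is not PA is periodic or reducible
\cite[Theorem 13.2]{FM}. In both cases it has a finite orbit on the set
of curves.
\item[b.] If two simple closed curves are in minimal position, then a
lift of one to the universal cover meets a lift of the other at most
once \cite[Proposition 1.7 and Lemma 1.8]{FM}.
\item[c.] There is a pair of curves which fill
\cite[Proposition 3.5]{FM}.
\item[d.] For all curves $a,x,y$ and all $n\in\mathbb{Z}$
\cite[Proposition 3.4]{FM},
\begin{equation}\label{twist}
\bigl|\,i(T_a^nx,y)-|n|\,i(a,x)\,i(a,y)\,\bigr|\le i(x,y).
\end{equation}
\end{itemize}

\subsection{Filling curves}

The two lemmas of this subsection are standard. We include the proofs.

\begin{lemma}\label{bilinear}
If $a$ and $b$ fill, then for all curves $x$ and $y$,
$$i(x,y)\le\bigl(i(a,x)+i(b,x)\bigr)\bigl(i(a,y)+i(b,y)\bigr).$$
\end{lemma}

\begin{proof}
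Draw the four curves pairwise in minimal position and without triple
points. (Take geodesics for a hyperbolic metric, with parallel copies
for repeated curves, and perturb them slightly.) Then $a\cup b$ cuts
$x$ into $i(a,x)+i(b,x)$ arcs and $y$ into $i(a,y)+i(b,y)$ arcs. Each
arc lies in one of the complementary discs, and these discs lift to the
universal cover. By fact (b), an arc of $x$ meets an arc of $y$ at most
once.
\end{proof}

\begin{lemma}\label{family}
There is a set $A$ of $64$ separating curves, any two of which fill.
\end{lemma}

\begin{proof}
Let $c,d$ fill and let $s$ be a separating curve. We may assume that
$i(d,s)>0$. Take $n>i(c,s)+i(d,s)$ and put $a:=T_d^ns$. Then $a$ and
$c$ fill. Indeed, if $i(a,x)=i(c,x)=0$ then $i(d,x)>0$, whereas
\eqref{twist} and Lemma \ref{bilinear} give
$$n\,i(d,x)\le i(s,x)\le\bigl(i(c,s)+i(d,s)\bigr)\,i(d,x).$$
In particular $i(a,c)>0$. If $m\ne0$ and $i(a,x)=i(T_c^ma,x)=0$, then
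\eqref{twist} forces $i(c,x)=0$, which is impossible. So $a$ and
$T_c^ma$ fill for every $m\neq0$, and we can take
$A:=\{T_c^ja\mid 1\le j\le 64\}$.
\end{proof}

\subsection{The action of a product of twists on curves}

Fix $A$ as in Lemma \ref{family}. For a curve $x$ and a mapping class
$f$ define the positive integers
$$\|x\|:=\sum_{a\in A}i(a,x),\qquad
\|f\|:=\sum_{a,b\in A}i(a,fb)=\sum_{b\in A}\|fb\|
=\sum_{a\in A}\|f^{-1}a\|.$$
Note that $\|f^{-1}\|=\|f\|$. Put $K:=\|\id\|$. By Lemma
\ref{bilinear} we have $i(x,y)\le\|x\|\,\|y\|$. Moreover, for distinct
$a,b\in A$,
\begin{align}
\|x\|&\le K\bigl(i(a,x)+i(b,x)\bigr),\label{two curves}\\
\|f\|&\le K\bigl(\|f^{-1}a\|+\|f^{-1}b\|\bigr).\label{two rows}
\end{align}
To get \eqref{two curves}, sum Lemma \ref{bilinear} over $y\in A$ and
use $\|a\|+\|b\|\le K$. To get \eqref{two rows}, sum
\eqref{two curves} over $x\in fA$.

Put $\delta:=1/(8K^2)$. For $a,b\in A$ and $f\in\MCG(S)$, call the
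triple $(a,f,b)$ \emph{good} if
$$i(a,fb)\ge2\delta\|f\|,$$
and \emph{bad} otherwise. If $(a,f,b)$ is good then so is
$(b,f^{-1},a)$. If $a\ne b$ then $(a,\id,b)$ is good, since
$i(a,b)\ge1\ge2\delta K$.

\begin{lemma}\label{rare}
For every $f\in\MCG(S)$, the proportion of pairs $(a,b)\in A\times A$
for which $(a,f,b)$ is bad is at most $1/32$.
\end{lemma}

\begin{proof}
By \eqref{two rows}, the inequality $\|f^{-1}a\|\ge\|f\|/(2K)$ fails
for at most one $a\in A$. For each $a$, by \eqref{two curves} with
$x=f^{-1}a$, the inequality $i(a,fb)\ge\|f^{-1}a\|/(2K)$ fails for at
most one $b\in A$. When both inequalities hold the triple is good. So
there are at most $64+64=64^2/32$ bad pairs.
\end{proof}

Fix an integer $N\ge2/\delta^2$, and for $a\in A$ put
$$D_a:=T_a^N\in\mathcal{T}(S),\qquad
X_a:=\{x\mid i(a,x)\ge\delta\|x\|\}.$$
By \eqref{two curves}, if $a\ne b$ then every curve belongs to
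$X_a\cup X_b$.

\begin{lemma}\label{pingpong}
Let $(a,f,b)$ be good, let $x\in X_b$, and let $y$ be $fD_bx$ or
$fD_b^{-1}x$. Then $y\in X_a$ and $\|y\|>\|x\|$.
\end{lemma}

\begin{proof}
Put $L:=N\,i(b,x)$. Since $x\in X_b$, we have $\|x\|\le\delta L/2$. For
$c\in A$, apply \eqref{twist} to the curves $b$, $x$ and $f^{-1}c$:
$$\bigl|\,i(c,y)-L\,i(c,fb)\,\bigr|\le i(x,f^{-1}c)
\le\tfrac12\delta L\,\|f^{-1}c\|.$$
Summing over $c\in A$ gives the first line below, and taking $c=a$
gives the second:
\begin{align*}
\|y\|&\le L\|fb\|+\tfrac12\delta L\|f\|\le\tfrac32L\|f\|,\\
i(a,y)&\ge2\delta L\|f\|-\tfrac12\delta L\|f\|=\tfrac32\delta L\|f\|.
\end{align*}
Hence $i(a,y)\ge\delta\|y\|$, and
$\|y\|\ge i(a,y)\ge\frac32\delta L\ge3\|x\|$.
\end{proof}

This yields our criterion for being PA.

\begin{prop}\label{criterion}
Let $k\ge1$ and
$$w=D_{a_1}D_{b_1}f_1\,D_{a_2}D_{b_2}f_2\cdots D_{a_k}D_{b_k}f_k,$$
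where $f_j\in\MCG(S)$ and $a_j\ne b_j$ belong to $A$. Put
$a_{k+1}:=a_1$. If the triple $(b_j,f_j,a_{j+1})$ is good for every
$1\le j\le k$, then $w$ is PA.
\end{prop}

\begin{proof}
Consider the conjugate $v:=D_{a_1}^{-1}wD_{a_1}$ and its inverse:
\begin{align*}
v&=D_{b_1}(f_1D_{a_2})\,D_{b_2}(f_2D_{a_3})\cdots D_{b_k}(f_kD_{a_1}),\\
v^{-1}&=D_{a_1}^{-1}(f_k^{-1}D_{b_k}^{-1})\cdots
D_{a_2}^{-1}(f_1^{-1}D_{b_1}^{-1}).
\end{align*}
The triples $(b_j,f_j,a_{j+1})$, $(a_j,\id,b_j)$,
$(a_{j+1},f_j^{-1},b_j)$ and $(b_j,\id,a_j)$ are good. By Lemma
\ref{pingpong} they give maps
$$\begin{array}{rlcrl}
f_jD_{a_{j+1}}:&X_{a_{j+1}}\to X_{b_j},&\quad&
D_{b_j}:&X_{b_j}\to X_{a_j},\\[3pt]
f_j^{-1}D_{b_j}^{-1}:&X_{b_j}\to X_{a_{j+1}},&&
D_{a_j}^{-1}:&X_{a_j}\to X_{b_j},
\end{array}$$
each of which strictly increases $\|\cdot\|$. Thus $v$ maps $X_{a_1}$
into itself and $v^{-1}$ maps $X_{b_1}$ into itself, in both cases
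strictly increasing $\|\cdot\|$. Every curve lies in one of these two
sets, so every curve has an infinite $\langle v\rangle$-orbit. By fact
(a), $v$ is PA, and hence so is $w$.
\end{proof}

\section{Random walks and counting cancellations}

Let $\nu$ be the law of $D_aD_b$, where $(a,b)$ is chosen uniformly
among the ordered pairs of distinct elements of $A$. Its support is a
finite subset of $\mathcal{T}(S)$. We first prove \eqref{key}.

\begin{prop}\label{count}
Let $k\ge0$, let $f_0,\ldots,f_k\in\MCG(S)$, and let $t_1,\ldots,t_k$
be independent with law $\nu$. Then $f_0t_1f_1\cdots t_kf_k$ fails to
be PA with probability at most $16\cdot2^{-k}$.
\end{prop}

\begin{proof}
We may assume that $k\ge1$ and, after conjugating, that the product is
$w=t_1f_1\cdots t_kf_k$. Write $t_j=D_{a_j}D_{b_j}$, with the pairs
$(a_j,b_j)$ independent and uniform. Call the index $j$ good or bad
according as $(b_j,f_j,a_{j+1})$ is good or bad, where $a_{k+1}=a_1$.
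For $J\subseteq\{1,\ldots,k\}$, let $E_J$ be the event that $w$ is not
PA and all indices outside $J$ are good. We claim that, for all choices
of $f_1,\ldots,f_k$,
\begin{equation}\label{claim}
\prob(E_J)\le2^{|J|}\,4^{2-k}.
\end{equation}
The proposition is the case $J=\{1,\ldots,k\}$.

We use induction on $k+|J|$. If $k\le2$, the right side of
\eqref{claim} is at least $1$. If $J$ is empty, then $E_J$ is empty by
Proposition \ref{criterion}. Otherwise, a cyclic shift of the indices,
which replaces $w$ by a conjugate, lets us assume that $k-1\in J$.

The part of $E_J$ on which $k-1$ is good is $E_{J\setminus\{k-1\}}$. By
induction its probability is at most $2^{|J|-1}4^{2-k}$.

The curves $b_{k-1}$ and $a_k$ are independent and uniform in $A$. So,
by Lemma \ref{rare}, the index $k-1$ is bad with probability at most
$1/32$. Condition on any values of $(a_{k-1},b_{k-1})$ and $(a_k,b_k)$
which make it bad. Then
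$$w=t_1f_1\cdots t_{k-2}f',\qquad f':=f_{k-2}t_{k-1}f_{k-1}t_kf_k,$$
where $f'$ is now a constant and the first $k-2$ pairs are still
independent and uniform. The indices $1,\ldots,k-3$ have the same
triples in this shorter product as before. Hence $E_J$ implies the
event $E_{J'}$ for the shorter product, where
$$J':=\bigl(J\cap\{1,\ldots,k-3\}\bigr)\cup\{k-2\}.$$
Since $k-1\in J$, we have $|J'|\le|J|$. By induction, the conditional
probability of $E_J$ is at most $2^{|J|}4^{4-k}$. Adding the two parts,
$$\prob(E_J)\le2^{|J|-1}4^{2-k}+\tfrac1{32}\,2^{|J|}4^{4-k}
=2^{|J|}4^{2-k}.\qedhere$$
\end{proof}

We can now prove Theorem \ref{intro}, in the following explicit form.

\begin{thm}\label{main}
Let $g\ge3$ and let $\Sigma$ be an admissible generating set of
$\mathcal{T}(S)$. There is an integer $\ell\ge1$ such that, for all
$n$,
$$\prob(w_n\text{ is not PA})\le
16\Bigl(1-\tfrac12|\Sigma|^{-\ell}\Bigr)^{\lfloor n/\ell\rfloor}.$$
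\end{thm}

\begin{proof}
The identity is represented by a word of length two in $\Sigma$ and by
a word of odd length, and so by words of every large length. Hence
there is $\ell\ge1$ such that each of the finitely many elements
$D_aD_b$ is represented by a word of length exactly $\ell$. Put
$\eta:=|\Sigma|^{-\ell}<1$. The law of $w_\ell$ gives mass at least
$\eta$ to each point in the support of $\nu$. It can therefore be
written as $\eta\nu+(1-\eta)\nu'$ for some probability measure $\nu'$.

Cut the walk into $m:=\lfloor n/\ell\rfloor$ blocks of length $\ell$
and a remainder. We can sample the blocks independently, each by
tossing a coin which shows heads with probability $\eta$, and then
drawing from $\nu$ on heads and from $\nu'$ on tails. Condition on the
coins, on the blocks drawn from $\nu'$, and on the remainder. If there
are $k$ heads, then $w_n$ is a product $f_0t_1f_1\cdots t_kf_k$ as in
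Proposition \ref{count}. Consequently,
$$\prob(w_n\text{ is not PA})\le
\sum_{k=0}^m\binom mk\eta^k(1-\eta)^{m-k}\cdot16\cdot2^{-k}
=16\Bigl(1-\frac\eta2\Bigr)^m.\qedhere$$
\end{proof}

\noindent{\bf Remark.} The proof works for $g\ge2$ and any finitely
generated subgroup $\Gamma\le\MCG(S)$ which contains a non-zero power
of $T_a$ for every $a\in A$: take $N$ to be a large common multiple of
the exponents. This includes $\MCG(S)$ itself and, for $g\ge3$, the
finite index subgroups of $\mathcal{T}(S)$. The odd relation can also
be dropped, as in \cite{MS}. Indeed, after doubling $N$ each $D_a$ is a
square in $\Gamma$, so the elements $D_aD_b$ are represented by words
of even length, and these can be padded to a common length. The
argument does not cover subgroups which contain no non-zero power of a
Dehn twist. For those we refer to \cite{Ma2}.

\end{document}
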